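\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Kbb}{{\mathbb K}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\fb}{{\boldsymbol{f}}}
\newcommand{\hb}{{\boldsymbol{h}}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Ff}{{\mathscr F}}
\newcommand{\Pf}{{\mathscr P}}
\newcommand{\Wf}{{\mathscr W}}
\newcommand{\Xf}{{\mathscr X}}
\newcommand{\Yf}{{\mathscr Y}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\gth}{{\mathfrak g}}
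\newcommand{\Loc}{{\sf Loc}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\rce}{{\rm rce}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\dyn}{{\rm dyn}}
\newcommand{\dvol}{\,d{\rm vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Proof}{{\noindent\em Proof:} }

\begin{document}

\begin{center}
{\Large\bf Dynamical locality of interacting scalar fields}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract.}
A locally covariant theory is dynamically local, in the sense of Fewster and Verch, if the observables of a region can be recognised by their insensitivity to changes of metric at spacelike separation. This has been verified for several linear theories, and for Wick polynomials at positive mass with minimal or conformal coupling. We consider any finite number of real scalar fields, with arbitrary masses, curvature couplings and polynomial self-interaction, in any spacetime dimension $n\ge2$. It is shown that the perturbative classical theory, and likewise the algebra of Wick polynomials of the free theory, is dynamically local if and only if the Lagrangian has no continuous internal symmetry. In the absence of such a symmetry the renormalized interacting quantum theory is dynamically local to all orders, for every locally covariant renormalization prescription. A symmetry that is independent of the coupling constant and respected by the prescription destroys the property. For a single field, the only model that fails is therefore the free, massless, minimally coupled one; massless $\phi^4$ theory, for example, is dynamically local. If $n\ge3$, the kinematic and dynamical nets of all these models agree on spacetimes whose Cauchy surfaces have no compact component.}

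\section{Introduction}

A locally covariant quantum field theory~\cite{BFV} assigns an algebra to every globally hyperbolic spacetime, and an embedding of algebras to every embedding of spacetimes. If the theory has the timeslice property, there are two ways to attach a subalgebra to a region. One may regard the region as a spacetime in its own right, or one may collect the observables that do not respond to perturbations of the metric in its causal complement. Fewster and Verch~\cite{FV1} call a theory \emph{dynamically local} when the two prescriptions agree. They introduced the condition in order to discuss what it means for a theory to describe the same physics in all spacetimes, and used it to rule out covariant choices of preferred state.

The first examples were given in~\cite{FV2}. The minimally coupled Klein--Gordon field is dynamically local at positive mass, classically and in its smeared-field and Weyl quantizations, as are multiplets of such fields. At zero mass the shift symmetry $\phi\mapsto\phi+{\rm const}$ spoils the property. Ferguson~\cite{Ferg} extended the positive result to nonminimal coupling. He also studied the enlarged algebra of Wick polynomials, which is needed to accommodate the stress-energy tensor. There he proved dynamical locality for a single field of positive mass with minimal or conformal coupling, and showed that it fails in the massless minimally coupled case. Later work covered the Dirac field~\cite{FergThesis}, scalar fields with external sources~\cite{FS} and the reduced Maxwell field~\cite{FL}. Reviewing these examples, Fewster~\cite{Few} suggested that dynamical locality should hold unless there is a broken rigid gauge symmetry or a charge stabilized by topological or other constraints. As far as we know, the remaining Wick polynomial algebras have been left open, and no self-interacting model has been treated.

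In this paper we study $N$ real scalar fields with Lagrangian
\begin{equation}\label{eq:L}
\frac12\nabla^a\phi\cdot\nabla_a\phi-\frac12\sum_{i=1}^N(m_i^2+\xi_iR)\phi_i^2-\lambda V(\phi),
\end{equation}
where $V$ is any real polynomial and $\lambda$ is a formal parameter. We will show that the classical theory is dynamically local precisely when~\eqref{eq:L} is invariant under no infinitesimal rotation, translation, or combination of the two, in field space (Theorem~\ref{thm:classical}). The same criterion decides the question for the Wick polynomials of free fields (Theorem~\ref{thm:Wick}), which settles all the cases left open in~\cite{Ferg}. When there is no symmetry, the renormalized interacting quantum theory is dynamically local, whatever locally covariant renormalization prescription is used (Theorem~\ref{thm:quantum}). For a single field this gives a complete classification, with the exception found in~\cite{FV2} as the only one (Corollary~\ref{cor:single}).

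The obstruction is the Noether charge of a compact Cauchy surface, which no change of metric can alter. The symmetry need not be broken. For example, the Wick polynomials of a massive complex scalar field are not dynamically local, although its smeared-field algebra is. In dimensions $n\ge3$ we show that the failure is confined to spacetimes with a spatially compact component (Theorem~\ref{thm:open}).

The argument of~\cite{FV2} rests on positivity of the classical energy density, and on the fact that an element of the smeared-field algebra involves only finitely many modes. Neither is available here. Instead we observe that an observable insensitive to the metric in an open set Poisson-commutes with the stress-energy tensor there, and hence with all its iterated equal-time brackets. These brackets turn out to include the potential, evaluated on an auxiliary free massless field in two dimensions. The resulting functional equation can be solved by elementary algebra.

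Section~\ref{sect:review} recalls the framework. The classical theory is treated in Sect.~\ref{sect:classical}, Wick polynomials in Sect.~\ref{sect:Wick}, and the interacting quantum theory in Sect.~\ref{sect:interacting}. Section~\ref{sect:open} concerns spatially open spacetimes, and Sect.~\ref{sect:conclusion} records what remains undecided. The appendices solve the functional equation and compute the classical limit of the $S$-matrix.

\section{Dynamical locality}\label{sect:review}

\paragraph{Spacetimes}
We follow the conventions of~\cite{FV1,FV2}. The objects of $\Loc$ are oriented, time-oriented, globally hyperbolic spacetimes of dimension $n\ge2$ and signature $+-\cdots-$, with finitely many components. Morphisms are isometric embeddings that preserve both orientations and have causally convex image; we often regard them as inclusions. A morphism is \emph{Cauchy} if its image contains a Cauchy surface. We write $J(K)=J^+(K)\cup J^-(K)$ and $K^\perp=\Mb\setminus J(K)$.

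Let $\OO(\Mb)$ be the set of nonempty open causally convex subsets of $\Mb$ with finitely many components. For $O,O'\in\OO(\Mb)$, the notation $O'\Subset O$ means that $\cl O'$ is a compact subset of $O$. Every nonempty compact $K\subset O$ lies in some $O'\Subset O$: choose finite sets $Q_\pm\subset O$ with $K\subset I^+(Q_-)\cap I^-(Q_+)$, and keep the components of this intersection that meet $K$.

A \emph{Cauchy ball} is an open coordinate ball in a Cauchy surface whose closure lies in the chart. A \emph{multi-diamond} is an open relatively compact Cauchy development $D_\Mb(B)$, whose \emph{base} $B$ is a finite union of causally disjoint Cauchy balls. The set $\KK(\Mb;O)$ consists of the compact subsets of $O$ that have a multi-diamond neighbourhood with base in $O$. We will use the theorem of Bernal and S\'anchez~\cite{BS} that a compact acausal spacelike hypersurface with boundary is always contained in a smooth spacelike Cauchy surface.

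A \emph{switching function} on $\Mb$ is a real $\theta\in C^\infty(\Mb)$ that equals $1$ to the past of one smooth spacelike Cauchy surface and $0$ to the future of another. If $\Mb\to\Mb'$ is a morphism, we extend $\theta$ to a function $\hat\theta$ on the open set $J_{\Mb'}(\Mb)$, with value $0$ on $J^+(\Mb)\setminus\Mb$ and $1$ on $J^-(\Mb)\setminus\Mb$. The extension is constant near each added point, and hence smooth. Indeed, a timelike curve from $\Mb$ to $q\in J^+(\Mb)\setminus\Mb$ crosses the later Cauchy surface of $\Mb$ before leaving $\Mb$. So $q\in I^+(p)$ for some $p\in\Mb$ beyond that surface, and $\hat\theta$ vanishes on $I^+(p)$. The past is treated in the same way.

\paragraph{The two nets}
A \emph{theory} is a functor $\Xf$ from $\Loc$ to unital $*$-algebras with injective morphisms. It has the \emph{timeslice property} if Cauchy morphisms become isomorphisms. Let $\hb$ be a compactly supported metric perturbation for which the perturbed spacetime $\Mb[\hb]$ is globally hyperbolic. The regions $\Mb^\pm=\Mb\setminus J^\mp(\supp\hb)$ have Cauchy inclusions $\imath^\pm$ into $\Mb$ and $\jmath^\pm$ into $\Mb[\hb]$, and the relative Cauchy evolution is
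\[
\rce_\Mb[\hb]=\Xf(\imath^-)\Xf(\jmath^-)^{-1}\Xf(\jmath^+)\Xf(\imath^+)^{-1}.
\]
For compact $K$, let $\Xf^\bullet(\Mb;K)$ be the subalgebra fixed by $\rce_\Mb[\hb]$ for all such $\hb$ supported in $K^\perp$. For $O\in\OO(\Mb)$, let $\Xf^\kin(\Mb;O)$ be the image of $\Xf(\Mb|_O)$ in $\Xf(\Mb)$, and put
\[
\Xf^\dyn(\Mb;O)=\bigvee_{K\in\KK(\Mb;O)}\Xf^\bullet(\Mb;K).
\]
By~\cite[Lem.~5.3]{FV1}, this agrees with the definition used in~\cite{FV2}. The join is the subalgebra generated. In algebras of formal power series we also take its closure in the adic topology, just as the norm closure is taken for $C^*$-algebras.

\begin{Def}
A theory with the timeslice property is \emph{dynamically local} if $\Xf^\kin(\Mb;O)=\Xf^\dyn(\Mb;O)$ for all $\Mb\in\Loc$ and $O\in\OO(\Mb)$.
\end{Def}
Our counterexamples use connected $\Mb$ and $O$, so the results below hold equally on the subcategory of connected spacetimes.

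If $O$ is relatively compact and $\supp\hb\subset(\cl O)^\perp$, then $O\subset\Mb^+\cap\Mb^-$. Functoriality therefore gives
\begin{equation}\label{eq:kinbullet}
\Xf^\kin(\Mb;O)\subset\Xf^\bullet(\Mb;\cl O).
\end{equation}

\paragraph{Deformations}
Let $\Yf$ be a theory with the timeslice property, and let $\epsilon$ stand for one or more formal parameters. We call a theory $\Xf$ a \emph{deformation} of $\Yf$ if each $\Xf(\Mb)$ can be identified with the $\CC[[\epsilon]]$-module $\Yf(\Mb)[[\epsilon]]$ in such a way that $\Xf(\psi)$ is $\CC[[\epsilon]]$-linear and reduces to $\Yf(\psi)$ at $\epsilon=0$. The \emph{order} of a nonzero element is the lowest total degree in $\epsilon$ that occurs in it, and the coefficients of that degree are its \emph{leading coefficients}.

Since $\Yf(\psi)$ is injective, $\Xf(\psi)$ preserves the order and acts on leading coefficients as $\Yf(\psi)$. It follows that $\Xf$ has the timeslice property and that its kinematic algebras are closed. Moreover, the leading coefficients of an element of $\Xf^\kin(\Mb;O)$ lie in $\Yf^\kin(\Mb;O)$, and those of an element of $\Xf^\bullet(\Mb;K)$ lie in $\Yf^\bullet(\Mb;K)$.

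\begin{Lem}\label{lem:lift}
Let $\Xf$ be a deformation of $\Yf$, and fix $O\in\OO(\Mb)$.

(a) If $\Yf^\kin(\Mb;O)$ is spanned by the $\Yf^\kin(\Mb;O')$ with $\cl O'\in\KK(\Mb;O)$, then $\Xf^\kin(\Mb;O)\subset\Xf^\dyn(\Mb;O)$.

(b) Suppose that for every compact $K\subset O$ there is $O'\Subset O$ such that the leading coefficients of all elements of $\Xf^\bullet(\Mb;K)$ lie in $\Yf^\kin(\Mb;O')$. Then $\Xf^\bullet(\Mb;K)\subset\Xf^\kin(\Mb;O)$ for every compact $K\subset O$. In particular, $\Xf^\dyn(\Mb;O)\subset\Xf^\kin(\Mb;O)$.
\end{Lem}
\Proof (a) Given $A\in\Xf^\kin(\Mb;O)$, we can match its leading term by a finite sum of elements of algebras $\Xf^\kin(\Mb;O')$ with $\cl O'\in\KK(\Mb;O)$. The sum belongs to $\Xf^\dyn(\Mb;O)$ by~\eqref{eq:kinbullet}. The remainder lies in $\Xf^\kin(\Mb;O)$ and has higher order, so we may iterate.

(b) Given $A\in\Xf^\bullet(\Mb;K)$, choose $A_1\in\Xf^\kin(\Mb;O')$ with the same leading term. By~\eqref{eq:kinbullet}, $A-A_1\in\Xf^\bullet(\Mb;K\cup\cl O')$, and $K\cup\cl O'$ is again a compact subset of $O$. Iteration expresses $A$ as a convergent series $\sum_jA_j$ with terms in $\Xf^\kin(\Mb;O)$. $\square$

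\section{Classical theory}\label{sect:classical}

\paragraph{The models and their symmetries}
Fix $m_i\ge0$, $\xi_i\in\RR$ and a real polynomial $V$ on $\RR^N$, normalised by $V(0)=0$. Put $\Xi=\diag(\xi_i)$ and
\[
U(y)=\frac12\sum_im_i^2y_i^2+\lambda V(y),\qquad w(y)=y\cdot\Xi y .
\]
The dot product is always bilinear, and $|y|^2$ means $y\cdot y$.

\begin{Def}
The \emph{symmetry algebra} $\gth$ consists of the vector fields $X(y)=\Omega y+c$, with $\Omega$ antisymmetric and all entries in $\RR[\lambda]$, such that $X\cdot\nabla U=X\cdot\nabla w=0$.
\end{Def}
Let $P=\Box+\diag(m_i^2)+R\,\Xi$. The field equation and stress-energy tensor of~\eqref{eq:L} are $P\phi+\lambda V'(\phi)=0$ and
\begin{equation}\label{eq:T}
\begin{aligned}
T_{ab}&=T^0_{ab}+(g_{ab}\Box-\nabla_a\nabla_b-G_{ab})w(\phi),\\
T^0_{ab}&=\nabla_a\phi\cdot\nabla_b\phi-g_{ab}\left(\tfrac12\nabla^c\phi\cdot\nabla_c\phi-U(\phi)\right).
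\end{aligned}
\end{equation}
Let $\Sol(\Mb)\subset C^\infty(\Mb;\RR^N)[[\lambda]]$ be the set of formal solutions, and $\Sol_0(\Mb)$ the space of smooth real solutions of $Pu=0$. No support conditions are imposed. The Cauchy problem is well posed order by order~\cite{BGP}.

The retarded ($+$) and advanced ($-$) Green operators of $P$ are $E^\pm$; they act on sources with past compact and future compact support, respectively. With $E=E^--E^+$, the symplectic form
\[
\sigma(u,v)=\int_\Sigma(u\cdot\nabla_\nu v-v\cdot\nabla_\nu u)\,d\Sigma
\]
obeys $\sigma(Ef,u)=\int f\cdot u\dvol$. Here $\nu$ is the future unit normal to the Cauchy surface $\Sigma$.

\paragraph{Functorial definition}
Let $\Ff(\Mb)$ be the algebra, under pointwise operations, of polynomial microcausal functionals~\cite{DF,HW1}. These are the finite sums $F(\phi)=\sum_k\langle t_k,\phi^{\otimes k}\rangle$ in which $t_0\in\CC$ and $t_k$ is a compactly supported $(\CC^N)^{\otimes k}$-valued distribution on $\Mb^k$. The wave front set of $t_k$ may contain no $k$-tuple of covectors lying all in the closed forward cone, or all in the closed backward cone. We say that $F$ is supported in $L$ if $\supp t_k\subset L^k$ for all $k\ge1$.

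\begin{Lem}\label{lem:compose}
$\Ff(\Mb)$ is stable under composition with any map of field configurations that is built from finitely many sums, pointwise products, fixed smooth functions, differential operators, and operators $E^\pm\chi_\pm$, where $\chi_\pm$ is smooth with past ($+$) or future ($-$) compact support.
\end{Lem}
\Proof It is enough to apply one operation to one argument of a kernel, which need not be symmetric. Differential operators, and integration against a smooth function, preserve the conditions on support and wave front set. Inserting a product pushes the kernel forward along a diagonal. This replaces a covector by several covectors having it as their sum, and the condition survives because the closed cones are convex and contain no line. Inserting $E^\pm\chi_\pm$ applies $\chi_\pm E^\mp$ to the kernel. The result has compact support, and obeys the wave front condition by propagation of singularities, as shown in the proof of~\cite[Prop.~1]{CF}. $\square$

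Define $\Pf_0(\Mb)$ by restricting the elements of $\Ff(\Mb)$ to $\Sol_0(\Mb)$, and $\Pf(\Mb)$ by restricting those of $\Ff(\Mb)[[\lambda]]$ to $\Sol(\Mb)$. In both cases a morphism $\psi$ acts by $F\mapsto F\circ\psi^*$. It is known that $\Pf_0$ is a theory with the timeslice property~\cite{HW1,CF}; this can also be read off from Lemma~\ref{lem:local} below.

To compare the two, take a switching function $\theta$ and define $\phi^\theta$ and $\tau_\theta\phi$ by
\begin{equation}\label{eq:tau}
\phi^\theta=\phi+\lambda E^+\big(V'(\phi)-\theta V'(\phi^\theta)\big),\qquad
\tau_\theta\phi=\phi^\theta+\lambda E^-\big(\theta V'(\phi^\theta)\big).
\end{equation}
If $\phi\in\Sol(\Mb)$, then $\phi^\theta$ is the solution with coupling $\lambda\theta$ that equals $\phi$ at early times, and $\tau_\theta\phi$ is the free solution that equals $\phi^\theta$ at late times. Hence $\tau_\theta$ maps $\Sol(\Mb)$ bijectively onto $\Sol_0(\Mb)[[\lambda]]$. On general configurations $\tau_\theta={\rm id}+O(\lambda)$, and by iteration every coefficient of $\tau_\theta$ and of its inverse is a map of the kind allowed in Lemma~\ref{lem:compose}. Therefore $F\mapsto F\circ\tau_\theta$ identifies $\Pf_0(\Mb)[[\lambda]]$ with $\Pf(\Mb)$, and $\Pf$ is a deformation of $\Pf_0$.

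\paragraph{Hamiltonian vector fields}
Let $F$ represent $A\in\Pf(\Mb)$, and let $\phi\in\Sol(\Mb)$. The linearised operator $P_\phi=P+\lambda V''(\phi)$ has Green operators $E^\pm_\phi=\sum_k(-\lambda E^\pm V''(\phi))^kE^\pm$. Put
\[
\Psi_\phi=(E^-_\phi-E^+_\phi)F'(\phi).
\]
The coefficients of $F'(\phi)$ are compactly supported distributions with no null covector in their wave front sets. By propagation of singularities, applying $E^\pm$ does not create any. As $P_\phi\Psi_\phi=0$, induction on the order shows that $\Psi_\phi$ is smooth. Each of its coefficients has compact support on Cauchy surfaces.

For a switching function $\theta$, the difference $F'(\phi)-P_\phi(\theta\Psi_\phi)$ is $P_\phi$ applied to $(1-\theta)E^-_\phi F'+\theta E^+_\phi F'$, which has compact support at each order. Consequently
\begin{equation}\label{eq:Ham}
\langle F'(\phi),\eta\rangle=\sigma(\Psi_\phi,\eta)\qquad\text{for all smooth $\eta$ with $P_\phi\eta=0$}.
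\end{equation}
Every such real $\eta$ is tangent to a family of solutions, so $\Psi_\phi$ depends only on $A$. For $V=0$ the same statements apply to $\Pf_0$, with $\Psi_u=EF'(u)$.

\paragraph{Localisation in the free theory}
\begin{Lem}\label{lem:local}
Let $K\subset O\in\OO(\Mb)$ be compact, and suppose that $F\in\Ff(\Mb)$ obeys $\supp EF'(u)\subset J(K)$ for all $u\in\Sol_0(\Mb)$. Let $\theta$ be a switching function on $\Mb|_O$, let $\kappa\in C_0^\infty(O)$ equal $1$ near $J(K)\cap\supp d\theta$, and put $\Lambda=E\kappa[P,\theta]$. Then $F=F\circ\Lambda$ on $\Sol_0(\Mb)$. In particular, $F$ defines an element of $\Pf_0^\kin(\Mb;O)$.
\end{Lem}
\Proof If $\Psi$ is a smooth free solution supported in $J(K)$, then $\Psi=EP(\hat\theta\Psi)=E[P,\theta]\Psi$. The operator $[P,\theta]$ is formally antisymmetric, so for $u\in\Sol_0(\Mb)$,
\[
\sigma(\Psi,u)=\int u\cdot[P,\theta]\Psi\dvol=-\int\Psi\cdot\kappa[P,\theta]u\dvol=\sigma(\Psi,\Lambda u).
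\]
By~\eqref{eq:Ham}, $F$ is constant on the line through $u$ and $\Lambda u$. Finally, $F\circ\Lambda$ is microcausal by Lemma~\ref{lem:compose}, and is supported in $\supp\kappa$. $\square$

\begin{Lem}\label{lem:additive}
$\Pf_0^\kin(\Mb;O)$ is spanned by the $\Pf_0^\kin(\Mb;O')$ with $\cl O'\in\KK(\Mb;O)$.
\end{Lem}
\Proof Let $F$ be homogeneous of degree $k\ge1$ and supported in a compact set $C\subset O$. Choose a smooth spacelike acausal Cauchy surface $\Sigma$ of $\Mb|_O$, and put $C_0=J(C)\cap\Sigma$. Given $x\in C_0^k$, take small disjoint balls in $\Sigma$ around the distinct points among $x_1,\dots,x_k$. By~\cite{BS} they lie in a Cauchy surface of $\Mb$, and if they are small enough they form the base of a multi-diamond $D_x\subset O$. Choose $O_x\Subset D_x$ containing these points, so that $\cl O_x\in\KK(\Mb;O)$.

By compactness, finitely many of the sets $O_x^k$ cover $\Nc^k$, for some neighbourhood $\Nc$ of $C_0$. Apply Lemma~\ref{lem:local} with $K=C$, and with $\theta$ switching so close to $\Sigma$ that $\kappa$ can be supported in $\Nc$. A partition of unity then splits the kernel of $F\circ\Lambda$ into pieces supported in the $O_x^k$. $\square$

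Lemma~\ref{lem:lift}(a) now gives $\Xf^\kin\subset\Xf^\dyn$ for every deformation $\Xf$ of $\Pf_0$. The substance of the problem lies in the opposite inclusion.

\paragraph{Relative Cauchy evolution}
Fix a compact set $K$ and an element $A\in\Pf^\bullet(\Mb;K)$. We write $\delta$ for differentiation along its Hamiltonian vector field: if $I$ is a local expression in the field, then $\delta I=dI(\phi)[\Psi_\phi]$. The link between relative Cauchy evolution and the stress-energy tensor~\cite{BFV,FV2} takes the following form.

\begin{Lem}\label{lem:stress}
For every $\phi\in\Sol(\Mb)$, $\delta T_{ab}$ vanishes on $K^\perp$.
\end{Lem}
\Proof Let $\fb$ be a symmetric tensor field with compact support in $K^\perp$. For small $s$, the spacetime $\Mb[s\fb]$ is globally hyperbolic. By the timeslice property, $A$ has a representative $F$ whose coefficients are supported in $\Mb\setminus J^-(\supp\fb)$. Then $(\rce_\Mb[s\fb]A)(\phi)=F(\phi_s)$, where $\phi_s$ is the solution on $\Mb[s\fb]$ that equals $\phi$ off $J^+(\supp\fb)$. Each coefficient of $\phi_s$ solves a linear wave equation depending smoothly on $s$, and so is smooth in $s$.

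The derivative of the action with respect to $s$ is $-\frac12T(\fb)$, where $T(\fb)=\int f^{ab}T_{ab}\dvol$. Differentiating the field equation at $s=0$ therefore gives $\dot\phi=-\frac12E^+_\phi T(\fb)'(\phi)$. Since $E^+_\phi F'(\phi)$ vanishes near $\supp\fb$, invariance of $A$ yields
\[
0=\langle F'(\phi),\dot\phi\rangle=-\frac12\langle E^-_\phi F'(\phi),T(\fb)'(\phi)\rangle=-\frac12\int f^{ab}\,\delta T_{ab}\dvol .\qquad\square
\]

\paragraph{Invariant densities}
Let $\Sigma$ be any smooth spacelike Cauchy surface, with induced Riemannian metric $q_{ij}$ and $q=\det(q_{ij})$. Let $\Uc\subset\Sigma\cap K^\perp$ be a chart. If $n=2$, we use arclength as the coordinate. Solutions are parametrised by their Cauchy data $\varphi=\phi|_\Sigma$ and $\pi=\sqrt q\,\nabla_\nu\phi$.

By a \emph{density} we mean a polynomial in $\lambda$ and finitely many $\partial^\alpha\varphi$ and $\partial^\alpha\pi$, with real coefficients in $C^\infty(\Uc)$. A density $I$ and a real $f\in C^\infty(\Uc)$ define a derivation $Z_{I,f}$ of the algebra of densities. It annihilates the coefficients, commutes with the total derivatives $\partial_i$, and obeys
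\[
Z_{I,f}\varphi=\sum_\alpha(-\partial)^\alpha\Big(f\frac{\partial I}{\partial(\partial^\alpha\pi)}\Big),\qquad
Z_{I,f}\pi=-\sum_\alpha(-\partial)^\alpha\Big(f\frac{\partial I}{\partial(\partial^\alpha\varphi)}\Big).
\]
When $f$ has compact support, this is the Hamiltonian vector field of $\int fI\,dx$ on the space of Cauchy data.

Let $\Cc$ be the set of densities $I$ for which $\delta I=0$ on $\Uc$, for all $\phi\in\Sol(\Mb)$. It is a $C^\infty(\Uc)$-module, stable under the $\partial_i$. As in Dirac's treatment of constraints, Poisson brackets generate further elements.

\begin{Lem}\label{lem:bracket}
If $I,I'\in\Cc$, then $Z_{I,f}I'\in\Cc$ for every $f$. Writing $Z_{I,f}I'=\sum_\alpha(\partial^\alpha f)I_\alpha$ with $I_\alpha$ independent of $f$, we also have $I_\alpha\in\Cc$ for every $\alpha$.
\end{Lem}
\Proof Order by order, $A$ is a continuous polynomial in the Cauchy data, and~\eqref{eq:Ham} gives $Z_{I,f}A=-\int f\,\delta I\,dx$ for $f\in C_0^\infty(\Uc)$. So a density $I$ belongs to $\Cc$ exactly when all these vector fields annihilate $A$. The commutator of two vector fields that annihilate $A$ also annihilates it. For compactly supported $f$ and $f'$, the commutator $[Z_{I,f},Z_{I',f'}]$ is the Hamiltonian vector field of $\int f'Z_{I,f}I'\,dx$. Hence $\sum_\alpha(\partial^\alpha f)\,\delta I_\alpha=0$ on $\Uc$. The derivatives of $f$ at any one point can be chosen freely, and both statements follow. $\square$

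From now on we write $\partial=\partial_1$ and $j_\pm=\frac12(\pi\pm\partial\varphi)$.

\begin{Prop}\label{prop:invariants}
The densities $w(\varphi)$, $U(\varphi)$ and $|j_\pm|^2$ belong to $\Cc$. If $n\ge3$, so do $|\pi|^2$ and $|\partial\varphi|^2$.
\end{Prop}
\Proof We first separate off the curvature coupling. The components $T_{\nu\nu}$ and $T_{\nu1}$ contain no second normal derivatives. They are therefore densities, and they lie in $\Cc$ by Lemma~\ref{lem:stress}. From~\eqref{eq:T},
\begin{align*}
T_{\nu\nu}&=-2q^{ij}\,\Xi\varphi\cdot\partial_i\partial_j\varphi+(\text{terms in }\varphi,\partial_i\varphi,\pi),\\
I:=\sqrt q\,T_{\nu1}&=\pi\cdot\partial\varphi-2\partial(\pi\cdot\Xi\varphi)+(\partial\log q)\,\pi\cdot\Xi\varphi+(\text{terms in }\varphi,\partial_i\varphi).
\end{align*}
Thus
\[
Z_{I,f}\varphi=f\partial\varphi+(2\partial f+f\partial\log q)\,\Xi\varphi,
\]
while $Z_{I,f}\pi$ contains at most first derivatives of $f$. The coefficient of $\partial^3f$ in $Z_{I,f}T_{\nu\nu}$ is then $-4q^{11}\varphi\cdot\Xi^2\varphi$. The coefficient of $\partial f$ in $Z_{I,f}(\varphi\cdot\Xi^k\varphi)$ is $4\varphi\cdot\Xi^{k+1}\varphi$. By Lemma~\ref{lem:bracket}, $\varphi\cdot\Xi^k\varphi\in\Cc$ for all $k\ge2$. Since $\Xi$ is diagonal, it is a linear combination of these powers, and so $w(\varphi)\in\Cc$.

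Every point of $K^\perp$ lies in a chart $\Uc$ on some Cauchy surface. Hence $\delta w$ vanishes throughout the open set $K^\perp$, and by~\eqref{eq:T} so does $\delta T^0_{ab}$. With $e_{ij}=\partial_i\varphi\cdot\partial_j\varphi$, it follows that $\Cc$ contains
\begin{gather*}
\sqrt q\,T^0_{\nu i}=\pi\cdot\partial_i\varphi,\qquad
T^0_{\nu\nu}=\frac{|\pi|^2}{2q}+\frac12q^{ij}e_{ij}+U(\varphi),\\
T^0_{ij}+q_{ij}T^0_{\nu\nu}=e_{ij}+q_{ij}\frac{|\pi|^2}{q}.
\end{gather*}
For $n=2$ we have $q=1$, and the assertions follow by taking linear combinations.

For $n\ge3$, the last of these expressions shows that $q_{22}e_{11}-q_{11}e_{22}\in\Cc$. Apply $Z_{\pi\cdot\partial\varphi,f}$, which sends $\varphi$ to $f\partial\varphi$. The coefficient of $\partial f$ in the result is $2q_{22}e_{11}$, so $e_{11}\in\Cc$. The displayed expressions now give in turn $|\pi|^2$, all the $e_{ij}$, and $U(\varphi)$. As $\pi\cdot\partial\varphi\in\Cc$, we also obtain $|j_\pm|^2$. $\square$

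\paragraph{Dynamical locality}
\begin{Prop}\label{prop:key}
Suppose $\gth=0$. If $K\subset O\in\OO(\Mb)$ is compact, the leading coefficient of any $A\in\Pf^\bullet(\Mb;K)$ lies in $\Pf_0^\kin(\Mb;O)$.
\end{Prop}
\Proof Dividing by a power of $\lambda$, we may assume that $A$ has order zero. Let $D_\pm=Z_{|j_\pm|^2,1}$. These derivations preserve $\Cc$, by Lemma~\ref{lem:bracket} and Proposition~\ref{prop:invariants}, and they act by
\[
D_\pm\varphi=j_\pm,\qquad D_\pm j_\pm=\pm\partial j_\pm,\qquad D_\pm j_\mp=0 .
\]
They are thus the null translations of a free massless field in two dimensions. In terms of formal variables $s$ and $t$, we have $e^{sD_+}e^{tD_-}\varphi=\varphi+a(s)+b(t)$, where
\[
a(s)=\sum_{k\ge1}\frac{s^k}{k!}\partial^{k-1}j_+,\qquad b(t)=\sum_{k\ge1}\frac{t^k}{k!}(-\partial)^{k-1}j_- .
\]
The exponentials are algebra homomorphisms. Therefore $\Cc$ contains all Taylor coefficients of $U(\varphi+a+b)$, of $w(\varphi+a+b)$, and of $|a'(s)|^2=e^{sD_+}|j_+|^2$. Put $\alpha(s)=\delta\varphi+\delta a(s)$ and $\beta(t)=\delta b(t)$. At every point of $\Uc$, and for all Cauchy data, we obtain
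\begin{equation}\label{eq:functional}
\begin{aligned}
(\nabla G)\big(\varphi+a(s)+b(t)\big)\cdot\big(\alpha(s)+\beta(t)\big)&=0\qquad(G=U,w),\\
a'(s)\cdot\alpha'(s)&=0 .
\end{aligned}
\end{equation}

Fix a countable dense subset of $\Uc$. Call $\lambda$-independent Cauchy data \emph{generic} if, at each point of this subset, the components of all the $\partial^kj_\pm$ ($k\ge0$) are algebraically independent over $\QQ$. At a given point, any finitely many of these components are linearly independent continuous functionals of the data. The nonvanishing of a given nonzero rational polynomial in them is thus an open dense condition. By Baire's theorem, generic data are dense in the $C^\infty$ topology.

For generic data, Lemma~\ref{lem:rigid} in Appendix~\ref{appx:algebra} shows that~\eqref{eq:functional} forces $\alpha=0$ at each point of the dense subset. By continuity, $\delta\varphi$ and $\delta j_+$ vanish on $\Uc$, and hence so does $\delta\pi$.

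Let $F_0\in\Ff(\Mb)$ represent the leading coefficient of $A$. At order $\lambda^0$, equation~\eqref{eq:Ham} now says that $\langle F_0'(u),\eta\rangle=0$ whenever $u,\eta\in\Sol_0(\Mb)$, the data of $u$ are generic, and those of $\eta$ are supported in $\Uc$. By continuity this holds for every $u$, so $EF_0'(u)$ vanishes on $\Uc$. The charts $\Uc$ cover $K^\perp$, and Lemma~\ref{lem:local} applies. $\square$

For the converse, let $X=\Omega y+c\in\gth$. On any spacetime and for any solution,
\[
\nabla^a\big(X(\phi)\cdot\nabla_a\phi\big)=\Omega\nabla^a\phi\cdot\nabla_a\phi-X(\phi)\cdot\big(\nabla U+\tfrac12R\nabla w\big)(\phi)=0 .
\]
If $\Mb$ has compact Cauchy surfaces, there is accordingly a conserved charge
\begin{equation}\label{eq:Q}
Q_X(\phi)=\int_\Sigma X(\varphi)\cdot\pi\,dx=-\int_\Mb(\nabla^a\theta)\,X(\phi)\cdot\nabla_a\phi\dvol,
\end{equation}
where $\theta$ is any switching function. The last expression is a local functional of compact support, so $Q_X\in\Pf(\Mb)$.

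\begin{Thm}\label{thm:classical}
In every dimension $n\ge2$, the classical theory $\Pf$ is dynamically local if and only if $\gth=0$.
\end{Thm}
\Proof If $\gth=0$, combine Lemma~\ref{lem:lift} with Lemma~\ref{lem:additive} and Proposition~\ref{prop:key}.

Otherwise, take $X\in\gth$ nonzero. By conservation, every Cauchy morphism between spatially compact spacetimes maps $Q_X$ to $Q_X$. So $Q_X$ is fixed by all relative Cauchy evolutions, and belongs to every dynamical algebra. Let $\Mb$ be a flat spacetime $\RR\times\mathbb T^{n-1}$, and let $O$ be a small diamond based on a time slice. Elements of $\Pf^\kin(\Mb;O)$ depend only on the Cauchy data in the base. But $Q_X$ vanishes on the zero data, and is nonzero on suitable data supported away from the base. Hence $Q_X\notin\Pf^\kin(\Mb;O)$. $\square$

\section{Quantized theory: Wick polynomials}\label{sect:Wick}

We recall the construction of~\cite{DF,HW1}. Let $H=\diag(H_1,\dots,H_N)$, where $H_i$ is a Hadamard two-point function on $\Mb$ for the parameters $(m_i,\xi_i)$. The formula
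\[
F\star_HG=\sum_k\frac{\hbar^k}{k!}\langle F^{(k)},H^{\otimes k}G^{(k)}\rangle
\]
defines an associative product on $\Pf_0(\Mb)$, whose commutator is $i\hbar\langle F',EG'\rangle+O(\hbar^2)$. For another choice $\tilde H$ the difference $\tilde H-H$ is smooth, and the two products are intertwined by
\[
\alpha_{\tilde H-H}=\exp\frac\hbar2\Big\langle\tilde H-H,\frac{\delta^2}{\delta\phi^2}\Big\rangle .
\]
An element of the algebra of Wick polynomials $\Wf(\Mb)$ is a family $A=(A_H)$ in $\Pf_0(\Mb)$ with $A_{\tilde H}=\alpha_{\tilde H-H}A_H$. Morphisms act by $(\Wf(\psi)A)_H=\Pf_0(\psi)A_{\psi^*H}$. The resulting theory has the timeslice property~\cite{CF}. In this section $\hbar=1$ and $V=0$, and there are no formal series.

As in~\cite{Ferg}, we argue by descent on the polynomial degree. The maps $\alpha_{\tilde H-H}$ change only terms of lower degree. So the top-degree part of $A_H$ is independent of $H$, and $\Wf(\psi)$ acts on it as $\Pf_0(\psi)$. Also, every homogeneous element of $\Pf_0^\kin(\Mb;O)$ is the top-degree part of an element of $\Wf^\kin(\Mb;O)$. It follows that Lemma~\ref{lem:lift} holds for $\Xf=\Wf$ and $\Yf=\Pf_0$, with the top-degree part as leading coefficient. The iterations in its proof now lower the degree, and stop after finitely many steps.

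\begin{Thm}\label{thm:Wick}
In every dimension $n\ge2$, the theory $\Wf$ is dynamically local if and only if the pairs $(m_i,\xi_i)$ are distinct and none of them is $(0,0)$. In particular, the Wick polynomials of a single field are dynamically local for all $(m,\xi)\ne(0,0)$.
\end{Thm}
\Proof For $V=0$, the field $\Omega y+c$ lies in $\gth$ exactly when
\[
\Omega_{ij}(m_i^2-m_j^2)=\Omega_{ij}(\xi_i-\xi_j)=0,\qquad c_im_i^2=c_i\xi_i=0
\]
for all $i,j$. The stated condition is therefore equivalent to $\gth=0$. If it holds, Proposition~\ref{prop:key} with $V=0$ gives $\Pf_0^\bullet(\Mb;K)\subset\Pf_0^\kin(\Mb;O)$ for every compact $K\subset O$. Dynamical locality follows from Lemmas~\ref{lem:lift} and~\ref{lem:additive}.

If the condition fails, choose a nonzero $X\in\gth$ independent of $\lambda$, and let $\Mb$ be spatially compact. The quadratic part of~\eqref{eq:Q} pairs only distinct components of $\phi$, whereas $\tilde H-H$ is diagonal. Hence $\alpha_{\tilde H-H}Q_X=Q_X$, and the constant family $Q_X$ is an element of $\Wf(\Mb)$. It is preserved by Cauchy morphisms, and the proof of Theorem~\ref{thm:classical} shows that it is dynamically, but not kinematically, localised in a small diamond. $\square$

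\section{Quantized theory: perturbative interactions}\label{sect:interacting}

\subsection{Functorial definition}

Let $\Wf_\hbar(\Mb)$ be defined like $\Wf(\Mb)$, but with $\hbar$ formal and $A_H\in\Pf_0(\Mb)[[\hbar,\lambda]]$. An element is \emph{localised in} a compact set $L$ if all coefficients of $A_H$ have representatives supported in $L$. This does not depend on $H$. The elements localised in $L$ form a $*$-subalgebra, and elements localised in causally disjoint sets commute. Localised elements are dense in $\Wf_\hbar(\Mb)$.

For real $\chi\in C_0^\infty(\Mb)$ and $u\in\Sol_0(\Mb)$, let $r_\chi u$ be the solution with coupling $\lambda\chi$ that equals $u$ at early times. Let $s_\chi u$ be the free solution that equals $r_\chi u$ at late times.

Causal perturbation theory provides the time-ordered exponentials $S_\Mb(\chi)$ of $-i\lambda\hbar^{-1}\int\chi V(\phi)\dvol$. They are power series in $\lambda$ with constant term $1$, whose coefficients are Wick polynomials depending polynomially on $\hbar^{\pm1}$. They equal $1$ if $\chi=0$ or $V=0$, and have the following properties.
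\begin{itemize}
\item[(S1)] $S_\Mb(\chi)$ is unitary and localised in $\supp\chi$, and $\Wf_\hbar(\psi)S_\Mb(\chi)=S_{\Mb'}(\psi_*\chi)$ for each $\psi:\Mb\to\Mb'$.
\item[(S2)] $S(f+\chi+e)=S(f+\chi)S(\chi)^{-1}S(\chi+e)$ whenever $J^+(\supp f)\cap\supp e=\emptyset$.
\item[(S3)] At each order in $\lambda$, $S(t\chi)$ is a polynomial in $t$. The interacting field $\mathsf V_t$, defined by $i\hbar S(t\chi)^{-1}\partial_tS(t\chi)=\lambda\mathsf V_t$, contains no negative powers of $\hbar$. At $\hbar=0$ it reduces to $u\mapsto\int\chi V(r_{t\chi}u)\dvol$.
\end{itemize}
Locally covariant time-ordered products were constructed in~\cite{BF,HW1,HW2}. See~\cite{HW4} for general dimension, \cite{Hol} for fields with several components, and~\cite{DF,Hol} for the expansion in $\hbar$. We take nothing else from renormalization theory, and call any family $S_\Mb$ with these properties a \emph{renormalization prescription}.

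The following consequence of (S3) is proved in Appendix~\ref{appx:limit}.

\begin{Lem}\label{lem:limit}
The map $A\mapsto S(\chi)^{-1}AS(\chi)$ is an automorphism of $\Wf_\hbar(\Mb)$. It reduces to the identity at $\lambda=0$, and to $F\mapsto F\circ s_\chi$ at $\hbar=0$.
\end{Lem}

To remove the cutoff we use the algebraic adiabatic limit~\cite{BF,HW3}. It is convenient to work in an interaction picture, as in~\cite{CF,FLi}: an observable is described by the free observable it becomes when the interaction is switched off. We give the details, because we need to know the morphisms and their classical limits.

For a switching function $\theta$ and real $f\in C_0^\infty(\Mb)$, put
\[
Y_\theta(f)=S(\chi+f)S(\chi)^{-1},
\]
where $\chi\in C_0^\infty(\Mb)$ equals $\theta$ near $J^+(\supp f)$. Such $\chi$ exist because $J^+(\supp f)\cap\supp\theta$ is compact, and the choice is immaterial by (S2). Using a common $\chi$, we find
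\begin{equation}\label{eq:cocycle}
Y_\theta(f+e)=Y_{\theta+f}(e)\,Y_\theta(f).
\end{equation}

Choose a switching function on each spacetime, and set $\Af(\Mb)=\Wf_\hbar(\Mb)$. Let $\psi:\Mb\to\Mb'$ be a morphism, and let $\theta$ and $\theta'$ be the chosen functions. Call a compact set $L\subset\Mb$ \emph{late} if $J^+(L)\cap\supp\theta=\emptyset$. By Lemma~\ref{lem:local}, applied with a later switching function, every localised element of $\Af(\Mb)$ is localised in a late set.

For every compact $C\subset\Mb$ there is a real $f\in C_0^\infty(\Mb')$ such that
\begin{equation}\label{eq:adapted}
\theta'+f=\hat\theta\quad\text{near }J_{\Mb'}(C);
\end{equation}
we say that $f$ is \emph{adapted} to $C$. Indeed, if $C_1$ is a compact neighbourhood of $C$ in $\Mb$, then $J_{\Mb'}(C_1)\cap\supp(\hat\theta-\theta')$ is compact. So we may take $f=\kappa(\hat\theta-\theta')$, where $\kappa$ is supported in $J_{\Mb'}(C_1)$ and equals $1$ near $J_{\Mb'}(C)$. For $A$ localised in a late set $L$, and $f$ adapted to $L$, define
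\begin{equation}\label{eq:Apsi}
\Af(\psi)A=Y_{\theta'}(f)^{-1}\big(\Wf_\hbar(\psi)A\big)Y_{\theta'}(f).
\end{equation}

\begin{Prop}\label{prop:functor}
Equation~\eqref{eq:Apsi} extends by continuity to define a theory $\Af$. Up to natural isomorphism, it does not depend on the switching functions. It is a deformation of $\Pf$ with parameter $\hbar$, and of $\Pf_0$ with parameters $(\hbar,\lambda)$.
\end{Prop}
\Proof Suppose that $f$ and $f+e$ are both adapted to $L$, and put $\zeta=\theta'+f$. Then $\supp e\subset L^\perp$. The compact set $J^+(\supp e)\cap\supp\zeta$ misses $J^-(L)$ because $\supp e$ does, and it misses $J^+(L)$ because $L$ is late. So $Y_\zeta(e)$ can be formed with a cutoff supported in $L^\perp$, and it commutes with $\Wf_\hbar(\psi)A$. By~\eqref{eq:cocycle}, the definition does not depend on $f$.

Nor does it depend on $L$, since $f$ can be adapted to the union of two late sets. For the same reason, $\Af(\psi)$ is a $*$-homomorphism on localised elements. By Lemma~\ref{lem:limit}, it is $\CC[[\hbar,\lambda]]$-linear and equals $\Wf_\hbar(\psi)$ modulo $\lambda$. It therefore extends to an injective homomorphism on $\Af(\Mb)$. Identity morphisms are preserved, as we may then take $f=0$.

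Now let $\psi':\Mb'\to\Mb''$ be a second morphism. The element $\Af(\psi)A$ is localised in some late set $L'\subset\Mb'$. Choose $f'$ adapted to $L'\cup L\cup\supp f$, and put $\zeta'=\theta''+f'$. A cutoff on $\Mb'$ that defines $Y_{\theta'}(f)$ agrees, after extension by zero, with $\zeta'$ near $J^+_{\Mb''}(\supp f)$. Hence (S1) gives $\Wf_\hbar(\psi')Y_{\theta'}(f)=Y_{\zeta'}(f)$. So $\Af(\psi')\Af(\psi)A$ is obtained from $\Wf_\hbar(\psi'\psi)A$ by conjugation with
\[
Y_{\zeta'}(f)Y_{\theta''}(f')=Y_{\theta''}(f'+f).
\]
Near $J_{\Mb''}(L)$, the function $\theta''+f'+f$ is the extension of $\theta$ to $\Mb''$. Thus $f'+f$ is adapted to $L$, and $\Af(\psi')\Af(\psi)=\Af(\psi'\psi)$. The same composition law, applied to identity maps with two different switching functions, supplies the natural isomorphisms.

It remains to find the classical limit. Identify $\Af(\Mb)/\hbar\Af(\Mb)$ with $\Pf(\Mb)$ by $F\mapsto F\circ\tau_\theta$. By Lemma~\ref{lem:limit}, equation~\eqref{eq:Apsi} reduces at $\hbar=0$ to
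\[
F\mapsto F\circ\psi^*\circ s_{\chi+f}\circ s_\chi^{-1},
\]
where $\chi=\theta'$ near $J^+(\supp f)$. The map $s_{\chi+f}\circ s_\chi^{-1}$ sends $u$ to $u+\lambda Ej$, where $j$ is determined by
\[
\phi=u-\lambda E^-\chi V'(\phi),\qquad j=(\chi+f)V'(\phi-\lambda E^+j)-\chi V'(\phi).
\]
Order by order, $j$ is supported in $J^+(\supp f)$ and depends on $\chi$ only within that set. The same equations with $\theta'$ in place of $\chi$ describe $\tau_\zeta\circ\tau_{\theta'}^{-1}$, so the two maps coincide.

We may take $f$ adapted to a late compact neighbourhood $L_1$ of $L$. Let $\phi\in\Sol(\Mb')$. On $J^-_{\Mb'}(L_1)$, the source in the recursion~\eqref{eq:tau} for $\phi^\zeta$ is supported in $\Mb$, where $\zeta=\theta$. Hence $\phi^\zeta=(\psi^*\phi)^\theta$ on $L_1$. As $\zeta$ and $\theta$ vanish on the future of $L_1$, we have $\tau_\zeta\phi=\tau_\theta\psi^*\phi$ on $L_1$. Therefore
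\[
F\circ\psi^*\circ\tau_\zeta=F\circ\tau_\theta\circ\psi^*=\Pf(\psi)(F\circ\tau_\theta).
\]
This shows that $\Af$ is a deformation of $\Pf$, and setting $\lambda=0$ shows that it is a deformation of $\Pf_0$. $\square$

\medskip
{\noindent\em Remark:} The usual interacting fields belong to $\Af(\Mb)$. They are given by Bogoliubov's formula as derivatives of $Y_\theta(e)$, where $e$ is now allowed to couple to any Wick monomial and is supported in the region where $\theta=1$. Whenever $e$ also lies in the corresponding region for $\theta'$, causal factorization gives $Y_{\theta'}(f+e)=Y_{\theta'}(f)Y_{\theta'}(e)$, so these fields transform covariantly under~\eqref{eq:Apsi}. The algebra $\Af(\Mb)$ also contains the multilocal elements that are present in $\Wf(\Mb)$, and for $V=0$ we have $\Af=\Wf_\hbar$.

\subsection{Dynamical locality}

If $X\in\gth$ does not depend on $\lambda$, it is also a symmetry of the free theory. On spatially compact spacetimes it then has the free charge $Q_X\in\Wf_\hbar(\Mb)$ constructed in Sect.~\ref{sect:Wick}. We say that the prescription \emph{respects} $X$ if $Q_X$ commutes with every $S_\Mb(\chi)$ on these spacetimes. This just says that the $S$-matrices are invariant under the symmetry.

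\begin{Thm}\label{thm:quantum}
Let $n\ge2$, and fix any renormalization prescription.

(a) If $\gth=0$, the interacting quantum theory $\Af$ is dynamically local.

(b) If the prescription respects a nonzero $\lambda$-independent element of $\gth$, then $\Af$ is not dynamically local.
\end{Thm}
\Proof (a) As $\Af$ is a deformation of $\Pf_0$, Lemmas~\ref{lem:lift}(a) and~\ref{lem:additive} give $\Af^\kin\subset\Af^\dyn$. Proposition~\ref{prop:key} and Lemma~\ref{lem:lift}(b) show that $\Pf^\bullet(\Mb;K)\subset\Pf^\kin(\Mb;O')$ whenever $K\subset O'\in\OO(\Mb)$. A second application of Lemma~\ref{lem:lift}(b), now regarding $\Af$ as a deformation of $\Pf$, gives $\Af^\bullet(\Mb;K)\subset\Af^\kin(\Mb;O)$ for every compact $K\subset O$. The kinematic algebras are closed, so $\Af^\dyn\subset\Af^\kin$.

(b) Let $\psi$ be a Cauchy morphism between spatially compact spacetimes. Then $\Wf_\hbar(\psi)Q_X=Q_X$, and $Q_X$ commutes with $Y_{\theta'}(f)$, so $\Af(\psi)Q_X=Q_X$. Thus $Q_X$ lies in every dynamical algebra. For the small diamond $O$ used in Theorem~\ref{thm:classical}, its leading coefficient is not in $\Pf_0^\kin(\Mb;O)$. Hence $Q_X\notin\Af^\kin(\Mb;O)$. $\square$

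For a single field, the only candidate for a symmetry is a shift.

\begin{Cor}\label{cor:single}
Consider one real scalar field in dimension $n\ge2$, with mass $m$, curvature coupling $\xi$, polynomial interaction $V$ and any renormalization prescription. The classical and quantum theories are dynamically local except when $m=\xi=0$ and $V=0$, in which case neither is.
\end{Cor}
\Proof Here $\gth\ne0$ exactly when $U'=w'=0$, that is, when $m=\xi=0$ and $V=0$. In that case $S=1$, so the shift is respected. $\square$

In particular, the massless minimally coupled $\phi^4$ theory is dynamically local, although the free theory about which it is expanded is not.

\section{Spatially open spacetimes}\label{sect:open}

Call $\Mb$ \emph{spatially open} if its Cauchy surfaces have no compact component. The charges~\eqref{eq:Q} are then unavailable. We show that for $n\ge3$ nothing else can go wrong, whatever the symmetry algebra. Only the free classical theory needs to be examined.

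\begin{Prop}\label{prop:open}
Let $n\ge3$ and let $\Mb$ be spatially open. Suppose that $K\subset O\in\OO(\Mb)$ is compact, and that $K^\perp$ has connected intersection with each component of $\Mb$. Then $\Pf_0^\bullet(\Mb;K)\subset\Pf_0^\kin(\Mb;O)$.
\end{Prop}
\Proof Let $F$ represent an element of $\Pf_0^\bullet(\Mb;K)$, and use the results of Sect.~\ref{sect:classical} with $V=0$. Let $\Nc$ be the largest open subset of $K^\perp$ on which all the solutions $\Psi_u=EF'(u)$ vanish. It contains $(K\cup\supp F)^\perp$, which meets every component of $\Mb$. By Lemma~\ref{lem:local}, it suffices to prove that $\Nc$ is closed in $K^\perp$.

In a chart $\Uc$ as before, put $I_{kl}=\partial^k\varphi\cdot\partial^l\varphi$. By Proposition~\ref{prop:invariants}, $\Cc$ contains $I_{11}$ and is preserved by $Z_1=Z_{|\pi|^2/2,1}$ and $Z_2=Z_{I_{11}/2,1}$. These derivations obey
\[
Z_1\varphi=\pi,\qquad Z_1\pi=0,\qquad Z_2\varphi=0,\qquad Z_2\pi=\partial^2\varphi .
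\]
Hence
\[
I_{k+1,k+1}=\tfrac12(\partial^2-Z_2Z_1)I_{kk},\qquad I_{k,k+1}=\tfrac12\partial I_{kk},\qquad I_{k,l+1}=\partial I_{kl}-I_{k+1,l}.
\]
By induction, $I_{kl}\in\Cc$ for all $k,l\ge1$.

Let $\gamma\subset\Uc$ be a compact segment of an $x^1$-line that meets $\Nc$. Consider data for which $\partial\varphi,\dots,\partial^N\varphi$ form a basis of $\RR^N$ at every point of $\gamma$. Define a matrix function $\Omega$ on $\gamma$ by $\partial^k\delta\varphi=\Omega\,\partial^k\varphi$ for $1\le k\le N$. The equations $\delta I_{kl}=0$ with $k,l\le N$ say that $\Omega$ is antisymmetric. Those with $l=N+1$ then give $\partial^{N+1}\delta\varphi=\Omega\,\partial^{N+1}\varphi$. Differentiating the defining relations, we find $(\partial\Omega)\partial^k\varphi=0$ for $1\le k\le N$, so $\Omega$ is constant. Since $\delta\varphi$ vanishes on part of $\gamma$, we get $\Omega=0$, and then $\delta\varphi=0$ on all of $\gamma$.

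The data just considered form an open set. It is nonempty, since we may take $\varphi=(x^1,(x^1)^2,\dots,(x^1)^N)$ near $\gamma$. At each point, $\Psi_u$ depends polynomially on $u$. Therefore every $\Psi_u$ vanishes on $\gamma$.

Now let $p\in K^\perp\cap\cl\Nc$. Choose coordinates $(t,x)$ in which the metric is Minkowskian at $p$. On a small causally convex neighbourhood of $p$, all functions $t-v\cdot x$ with $|v|\le\frac12$ have timelike gradient, so their level sets there are acausal in $\Mb$. Take a closed coordinate ball about $p$, contained in this neighbourhood and in $K^\perp$. Any two interior points with $|\Delta t|<\frac12|\Delta x|$ lie on a disc cut from the ball by one of these level sets. By~\cite{BS} the disc extends to a smooth spacelike Cauchy surface, and the segment joining the points is a coordinate line in a chart $\Uc$.

If one of two such points belongs to $\Nc$, all $\Psi_u$ therefore vanish at the other. The inequality is an open condition, so the other point also belongs to $\Nc$. Fix an interior point $p'\ne p$ with the same $t$-coordinate as $p$. Comparison with a point of $\Nc$ sufficiently close to $p$ gives $p'\in\Nc$, and comparison with $p'$ then gives $p\in\Nc$. $\square$

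\begin{Thm}\label{thm:open}
Let $n\ge3$ and let $\Mb$ be spatially open. For all masses, curvature couplings, interactions and renormalization prescriptions, each of the theories $\Xf=\Pf,\Wf,\Af$ obeys $\Xf^\kin(\Mb;O)=\Xf^\dyn(\Mb;O)$ for every $O\in\OO(\Mb)$.
\end{Thm}
\Proof The inclusion $\Xf^\kin\subset\Xf^\dyn$ holds by Lemmas~\ref{lem:lift}(a) and~\ref{lem:additive}. For the other, let $K\in\KK(\Mb;O)$ have a multi-diamond neighbourhood $D$, whose base $B\subset O$ lies in a Cauchy surface $\Sigma$.

For any compact $C\subset D$, the set $J(C)\cap\Sigma$ is a compact subset of $B$. Shrinking the balls slightly, we find a union $C'\subset B$ of closed balls that contains it. Then $J(C)\subset J(C')$. Because $n\ge3$, the set $C'^\perp$ has connected intersection with each component of $\Mb$ (see~\cite{FV1} and~\cite[Sect.~2]{FV2}). Choose $O'$ with $C'\subset O'\Subset D$. Proposition~\ref{prop:open} gives
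\[
\Pf_0^\bullet(\Mb;C)\subset\Pf_0^\bullet(\Mb;C')\subset\Pf_0^\kin(\Mb;O').
\]
So Lemma~\ref{lem:lift}(b) applies to the region $D$, with $\Yf=\Pf_0$, and yields $\Xf^\bullet(\Mb;K)\subset\Xf^\kin(\Mb;D)$. Finally, $D\cap O$ contains the Cauchy surface $B$ of $D$. By the timeslice property, $\Xf^\kin(\Mb;D)=\Xf^\kin(\Mb;D\cap O)\subset\Xf^\kin(\Mb;O)$. $\square$

The restriction on the dimension is necessary. In two-dimensional Minkowski space, \cite[Sect.~4]{FV2} exhibits a massless solution that equals $1$ between two separated intervals and vanishes beyond them. Its symplectic pairing with the field belongs to the dynamical algebra of a pair of diamonds over slightly larger intervals. It is not in their kinematic algebra, because it depends on the momentum in the gap.

\section{Conclusion}\label{sect:conclusion}

Dynamical locality survives the passage from linear fields to Wick polynomials and to renormalized perturbation theory, and for scalar fields the obstruction to it is a continuous internal symmetry. This supports the expectation expressed in~\cite{Few}, with one amendment: unbroken symmetries also count. The positive results of~\cite{FV2} for multiplets of equal mass depend on the fact that the smeared-field and Weyl algebras are too small to contain the Noether charges.

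For one field the classification is complete, as it is for the classical theory and the Wick polynomials of any multiplet. For interacting quantum multiplets, our converse needs the extra hypothesis in Theorem~\ref{thm:quantum}(b). We have not decided what happens on spatially compact spacetimes, or in two dimensions, when every classical symmetry either depends on $\lambda$ or is broken by the renormalization prescription. The first possibility does not arise when $V$ is even and has no quadratic term, as for quartic interactions: separating $X\cdot\nabla U=0$ by degree in $y$ then gives equations whose coefficients are independent of $\lambda$.

All our statements about interactions concern formal power series. Nonperturbative models, and the local von Neumann algebras of Hadamard representations, would require further arguments.

\appendix

\section{The functional equation}\label{appx:algebra}

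Call a series $a\in s\RR[[s]]^N$ \emph{generic} if the components of its coefficients are algebraically independent over $\QQ$.

\begin{Lem}\label{lem:generic}
If $a$ is generic and $\mathbb L$ is any field containing $\RR$, the $2N$ components of $a$ and $a'$ are algebraically independent over $\mathbb L$, as elements of $\mathbb L[[s]]$.
\end{Lem}
\Proof Take finitely many distinct monomials in the components of $a$ and $a'$. They are linearly independent over $\mathbb L$ if some maximal minor of their matrix of Taylor coefficients is nonzero. Each minor is a rational polynomial in the coefficients of $a$. By genericity, it is enough to find one series for which the monomials are independent.

Take $a_i(s)=e^{\mu_is}+e^{\nu_is}-2$, where the $2N$ real numbers $\mu_i,\nu_i$ are linearly independent over $\QQ$. The $2N$ exponentials are algebraically independent, and $(a,a')$ is obtained from them by an invertible affine map. $\square$

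\begin{Lem}\label{lem:rigid}
Suppose $\gth=0$, and let $\Kbb=\CC((\lambda))$. Let $\varphi\in\RR^N$, and let $a(s)$ and $b(t)$ be generic. If $\alpha\in\Kbb[[s]]^N$ and $\beta\in t\Kbb[[t]]^N$ obey~\eqref{eq:functional}, then $\alpha=0$.
\end{Lem}
\Proof The conditions defining $\gth$ form a homogeneous linear system for $(\Omega,c)$ with coefficients in $\RR[\lambda]$. As $\gth=0$, this system has only the zero solution over every field containing $\RR(\lambda)$.

Let $y$ and $y'$ be $N$-tuples of indeterminates. By Lemma~\ref{lem:generic}, the substitution $y\mapsto\varphi+a(s)$, $y'\mapsto a'(s)$ defines an embedding of fields $\iota:\Kbb(y,y')\to\Kbb((s))$. Put $\mathbb L=\Kbb(y)$. The coefficients of the powers of $t$ in
\begin{equation}\label{eq:system}
(\nabla G)\big(y+b(t)\big)\cdot\big(X+\beta(t)\big)=0\qquad(G=U,w)
\end{equation}
form an inhomogeneous linear system over $\mathbb L$ for an unknown $N$-vector $X$.

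This system has rank $N$. To see this, let $X\in\mathbb L^N$ solve the homogeneous equations. The polynomials $X\cdot(\nabla G)(y+z)\in\mathbb L[z]$ vanish at $z=b(t)$, so they are zero by Lemma~\ref{lem:generic}. Then $X$ is a translational symmetry of $U$ and $w$ over $\mathbb L$, and must vanish.

By~\eqref{eq:functional}, the system has the solution $\alpha(s)$ in the extension field $\Kbb((s))$. Cramer's rule, applied to $N$ independent equations, shows that $\alpha=\iota(X)$ for a vector $X(y)$ of rational functions. This vector solves~\eqref{eq:system}, because $\iota$ is injective. By the chain rule, the remaining equation $a'\cdot\alpha'=0$ reads
\[
\iota\Big(\sum_{i,k}y_i'y_k'\,\frac{\partial X_i}{\partial y_k}\Big)=0 .
\]
Therefore $\partial X_i/\partial y_k+\partial X_k/\partial y_i=0$. This is Killing's equation. It implies that all second derivatives of $X$ vanish, so $X=\Omega y+c$ with $\Omega$ antisymmetric and all entries in $\Kbb$. Setting $t=0$ in~\eqref{eq:system} gives $X\cdot\nabla U=X\cdot\nabla w=0$. Hence $X=0$ and $\alpha=0$. $\square$

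\section{Classical limit of the $S$-matrix}\label{appx:limit}

We prove Lemma~\ref{lem:limit}. For $A\in\Wf_\hbar(\Mb)$, put $A_t=S(t\chi)^{-1}AS(t\chi)$, allowing finitely many negative powers of $\hbar$ at each order in $\lambda$. By (S3),
\[
\partial_tA_t=\frac{i\lambda}{\hbar}[\mathsf V_t,A_t].
\]
Commutators in $\Wf_\hbar(\Mb)$ are divisible by $\hbar$. Induction on the order in $\lambda$ therefore shows that $A_t\in\Wf_\hbar(\Mb)$ and that $A_t=A$ modulo $\lambda$. In particular, $A\mapsto A_1$ is an automorphism.

From now on set $\hbar=0$. The differential equation becomes
\begin{equation}\label{eq:flow}
\partial_tA_t(u)=\langle A_t'(u),\lambda E\mathsf V_t'(u)\rangle,
\end{equation}
which determines $A_t$ from $A_0$ order by order. We check that $A_0\circ s_{t\chi}$ is a solution.

Write $r=r_{t\chi}$, so that $\phi=ru$ obeys $\phi=u-t\lambda E^+\chi V'(\phi)$. Put $j=\chi V'(\phi)$ and $\mu=t\lambda\chi V''(\phi)$. Then
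\[
dr=(1+E^+\mu)^{-1},\qquad\partial_tr=-\lambda\,dr\,E^+j,\qquad\mathsf V_t'=(1+\mu E^-)^{-1}j .
\]
The identity $E=(1+E^+\mu)E^--E^+(1+\mu E^-)$ gives
\[
dr\,(\lambda E\mathsf V_t')=\lambda E^-(1+\mu E^-)^{-1}j+\partial_tr .
\]
Outside $J^-(\supp\chi)$ the first term on the right vanishes, and $ru=s_{t\chi}u$. Thus $\partial_ts_{t\chi}=ds_{t\chi}(\lambda E\mathsf V_t')$ in that region. Both sides are free solutions, so the equality holds everywhere. By the chain rule, $A_0\circ s_{t\chi}$ obeys~\eqref{eq:flow}, as required. $\square$

\end{document}
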